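\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Proj}{Proj}

\title{Lower Bounds for $h^*$-Vectors of Spanning and Non-Spanning Lattice Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofscheier, Katth\"an and Nill showed that the $h^*$-vector of a spanning
lattice polytope has no internal zeros, and later that its partial sums satisfy
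inequalities of Cauchy--Davenport type. We prove an analogue of Kneser's addition
theorem that holds for every lattice polytope and contains both results. In
particular, their inequalities hold without the spanning hypothesis below the
degree of the associated spanning polytope. For spanning polytopes of degree $s$,
we show that the known inequalities generate all balanced inequalities if and
only if $s\le 6$, and we give a new one for every $s\ge7$. We also answer two
questions of Higashitani: if $h^*_{k+1}=\dots=h^*_{2k-1}=0$, then
$(h^*_0,\dots,h^*_k)$ is itself the $h^*$-vector of a lattice polytope. The proofs
use the field generated by a root of a generic polynomial system, and the
sublevel sets of periodic step functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}

Let $P\subseteq\R^d$ be a lattice polytope of dimension $d\ge1$, and let
$C\subseteq\R^{d+1}$ be the cone over $\{1\}\times P$. The first coordinate of a
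point $x\in\R^{d+1}$ is its \emph{height} $\hgt(x)$. The \emph{$h^*$-polynomial}
$h^*_P(t)=\sum_k h^*_kt^k$ is defined by
\[
 \sum_{x\in C\cap\Z^{d+1}}t^{\hgt(x)}=\frac{h^*_P(t)}{(1-t)^{d+1}} ,
\]
and its degree $s=\deg(P)$ is the \emph{degree} of $P$. The coefficients are
nonnegative integers whose sum is the normalized volume $\Vol(P)$. Moreover,
$h^*_0=1$, $h^*_1=|P\cap\Z^d|-d-1$, and $h^*_s$ is the number of interior lattice
points of $(d+1-s)P$; see \cite{BR}. We write
\[
 H(k)\coloneqq h^*_0+\dots+h^*_k .
\]

\subsection{Spanning polytopes and known lower bounds}

\begin{defn}
For $k\ge1$, let $\Gamma_k\subseteq\Z^{d+1}$ be the group generated by the lattice
points of $C$ of height at most $k$, and put $\Gamma\coloneqq\Gamma_1$. The polytope
$P$ is \emph{spanning} if $\Gamma=\Z^{d+1}$. For a lattice $\Lambda$ with
$\Gamma\subseteq\Lambda\subseteq\Z^{d+1}$, we write $P_\Lambda$ for
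$\{1\}\times P$ regarded as a lattice polytope with respect to $\Lambda$. The
\emph{associated spanning polytope} is $\tilde P\coloneqq P_\Gamma$.
\end{defn}

Put $G\coloneqq\Z^{d+1}/\Gamma$ and $N\coloneqq\Vol(\tilde P)$. Note that $N=1$ if
and only if $h^*_1=0$. For a coset $v\in G$, define
\[
 \sum_{x\in C\cap v}t^{\hgt(x)}=\frac{\sum_kh^*_{v,k}t^k}{(1-t)^{d+1}},
 \qquad H_v(k)\coloneqq h^*_{v,0}+\dots+h^*_{v,k}.
\]
The number $h^*_{v,k}$ counts the points of $v$ of height $k$ in the
parallelepipeds of a half-open triangulation \cite[Section~5.1]{HKN16}. Hence
$h^*_{v,k}\ge0$ and $\sum_kh^*_{v,k}=N$. Also, $H_v(k)>0$ if and only if $v$
contains a point of $C$ of height at most $k$. Summing over $v\in\Lambda/\Gamma$
gives the $h^*$-vector of $P_\Lambda$, so $\deg(P_\Lambda)$ is nondecreasing in
$\Lambda$.

Hofscheier, Katth\"an and Nill proved that a spanning polytope satisfies
$h^*_k\ge1$ for $0\le k\le s$ \cite[Theorem~1.3]{HKN16}. They deduced this from the
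fact that, for any $P$, each sequence $(h^*_{v,k})_k$ is supported on an interval
\cite[Theorem~4.7]{HKN16}. In \cite{HKN17} they strengthened the first statement:
a spanning polytope satisfies
\begin{equation}\label{eq:hkn}
 h^*_1+\dots+h^*_i\le h^*_{j+1}+\dots+h^*_{j+i},
 \qquad\text{that is,}\qquad H(i+j)\ge H(i)+H(j)-1,
\end{equation}
whenever $i+j<s$. Stanley \cite{Sta91} had shown this for polytopes with the integer
decomposition property. For arbitrary $P$, the case $i=1$, $j+1<\deg(\tilde P)$ is
obtained in \cite{HKN17}, extending Hibi's lower bound theorem \cite{Hib94}. To our
knowledge, these are the strongest lower bounds of this kind so far. Unimodality,
one of the motivations of \cite{HKN16}, fails even under the integer decomposition
property \cite{Fer26}.

\subsection{The main result}

Inequality \eqref{eq:hkn} resembles the Cauchy--Davenport theorem. Our main result
is the corresponding analogue of Kneser's theorem, in which the polytopes
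$P_\Lambda$ play the role of subgroups. Let $\kappa_\Lambda(k)$ be the number of
cosets of $\Lambda$ in $\Z^{d+1}$ that contain a point of $C$ of height at most $k$.
Note that
\begin{equation}\label{eq:kappa}
 \Vol(P_\Lambda)\,\kappa_\Lambda(k)\ge H(k).
\end{equation}

\begin{thm}\label{thm:main}
Let $P$ be any lattice polytope and let $i,j\ge0$.
\begin{enumerate}
\item[(a)] Either $H(i+j)\ge H(i)+H(j)-1$, or there is a lattice
 $\Gamma\subseteq\Lambda\subseteq\Z^{d+1}$ such that
 \[
  \deg(P_\Lambda)\le i+j\qquad\text{and}\qquad
  H(i+j)\ge\Vol(P_\Lambda)\bigl(\kappa_\Lambda(i)+\kappa_\Lambda(j)-1\bigr).
 \]
\item[(b)] If $u,v\in G$ satisfy $H_u(i)>0$ and $H_v(j)>0$, then
 \[
  H_{u+v}(i+j)\ge\min\bigl\{N,\;H_u(i)+H_v(j)-1\bigr\}.
 \]
\end{enumerate}
\end{thm}

The second alternative in (a) cannot occur if $i+j<\deg(\tilde P)$. This removes the
spanning hypothesis from the main theorem of \cite{HKN17}.

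\begin{cor}\label{cor:main}
Every lattice polytope satisfies \eqref{eq:hkn} for $i+j<\deg(\tilde P)$. In
particular, a $d$-dimensional lattice polytope with an interior lattice point
satisfies \eqref{eq:hkn} for all $i+j<d$.
\end{cor}

For polytopes with an interior lattice point, Stapledon \cite{Stp} proved the case
$i+j=d-1$ and several others, the latter by using the Kemperman--Scherk theorem.

\subsection{Balanced inequalities for spanning polytopes}

An inequality $\sum_k\lambda_kh^*_k\ge0$ is \emph{balanced} if $\sum_k\lambda_k=0$.
Stapledon \cite{Stp} found new balanced inequalities for polytopes with an interior
lattice point and classified them in low dimensions. In \cite{HKN17} it is asked
whether similar results hold for spanning polytopes. Put
\[
 \Delta(i,j)\coloneqq\sum_{l=1}^i(h^*_{j+l}-h^*_l).
\]
The known balanced inequalities for spanning polytopes of degree $s\ge1$ and
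arbitrary dimension are
\begin{equation}\label{eq:std}
 h^*_1-h^*_0\ge0,\qquad h^*_s-h^*_0\ge0,\qquad
 \Delta(i,j)\ge0\quad(i,j\ge1,\ i+j<s).
\end{equation}
Our second result determines when this list is complete. Let
\begin{align*}
 \Ec_7&\coloneqq\{(1,3),(1,5),(2,2),(3,3)\},\\
 \Ec_s&\coloneqq\{(i,s-2-i):1\le i\le s-3\}\cup\{(i,s-1-i):2\le i\le s-3\}
 \quad\text{for } s\ge8,
\end{align*}
and put
$\sigma_s\coloneqq(h^*_1-h^*_0)+(h^*_s-h^*_0)+\sum_{(i,j)\in\Ec_s}\Delta(i,j)$.
Then \eqref{eq:std} gives $\sigma_s\ge0$.

\begin{thm}\label{thm:bal}\leavevmode
\begin{enumerate}
\item[(a)] For $1\le s\le6$, every balanced inequality in $h^*_0,\dots,h^*_s$ that
 holds for all spanning lattice polytopes of degree $s$ is a nonnegative linear
 combination of the inequalities \eqref{eq:std}.
\item[(b)] For every $s\ge7$ there is an explicit $\varepsilon_s>0$ such that all
 spanning lattice polytopes of degree $s$ satisfy
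 \[
  \sigma_s\ge\varepsilon_s\,(h^*_2-h^*_1).
 \]
 This balanced inequality does not follow from \eqref{eq:std}.
\end{enumerate}
\end{thm}

\begin{ex}
For $s=7$ the new inequality is
\[
 2h^*_0+3h^*_1+2h^*_2+\varepsilon_7(h^*_2-h^*_1)\le3h^*_4+h^*_5+2h^*_6+h^*_7 .
\]
It excludes the vector $(1,1,2,2,1,3,1,1)$, which satisfies \eqref{eq:std}.
\end{ex}

Our $\varepsilon_s$ comes from a general volume bound and is extremely small. We do
not determine its best value, nor a complete list of balanced inequalities for
$s\ge7$.

\subsection{Organization of the paper}

Section~\ref{sec:app1} draws further lower bounds from Theorem~\ref{thm:main} and
discusses sharpness. Section~\ref{sec:app2} answers Higashitani's questions on
gaps. In Section~\ref{sec:field} we attach a field extension to $P$ and prove
Theorem~\ref{thm:main}. Theorem~\ref{thm:bal} is proved in Section~\ref{sec:bal}.

\section{Application 1: Lower bounds for arbitrary lattice polytopes}\label{sec:app1}

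We begin with a quantitative form of \cite[Theorem~4.7]{HKN16}.

\begin{cor}\label{cor:coset}
Let $v\in G$, and let $a_v$ and $b_v$ be the smallest and the largest $k$ with
$h^*_{v,k}\neq0$. Then $h^*_{v,k}\ge h^*_1\ge 1$ whenever $a_v<k<b_v$.
\end{cor}

\begin{proof}
We have $H_v(k-1)>0$ and $H_v(k)<N$. In particular $N\ge2$, so $h^*_1\ge1$. Since
$H_0(1)=1+h^*_1$, the claim is Theorem~\ref{thm:main}(b) for $u=0$, $i=1$, $j=k-1$.
\end{proof}

The range of Corollary~\ref{cor:main} can be enlarged at the cost of a factor of
two, as in Olson's theorem on sumsets \cite{Ols84}.

\begin{cor}\label{cor:olson}
Let $P$ be any lattice polytope, and let $i\ge1$ and $j\ge0$ satisfy
$i+j<\deg(P_{\Gamma_i})$. Then
\[
 h^*_{j+1}+\dots+h^*_{j+i}\ge\tfrac12\,(h^*_0+\dots+h^*_i).
\]
\end{cor}

\begin{proof}
If $H(i)=1$, then $N=1$ and $\Gamma_i=\Gamma$, so $\deg(P_{\Gamma_i})=0$. Hence
$H(i)\ge2$, and the first alternative in Theorem~\ref{thm:main}(a) implies the
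claim. In the second alternative $\deg(P_\Lambda)<\deg(P_{\Gamma_i})$. Thus
$\Gamma_i\not\subseteq\Lambda$, that is, $\kappa_\Lambda(i)\ge2$. By
\eqref{eq:kappa},
\[
 H(i+j)-H(j)\ge\Vol(P_\Lambda)(\kappa_\Lambda(i)-1)
 \ge\tfrac12\Vol(P_\Lambda)\kappa_\Lambda(i)\ge\tfrac12H(i).\qedhere
\]
\end{proof}

\begin{ex}
Let $Q$ be a spanning polytope of degree $e\ge1$ and volume $N$, and let $r>2e$. Let
$P$ be the join of $Q$ with the convex hull of the unit vectors in the lattice
$\Z^{4r}+\Z\cdot\frac14(1,\dots,1)$. By \cite[Lemma~1.3]{HT09},
\[
 h^*_P(t)=h^*_Q(t)\,(1+t^r+t^{2r}+t^{3r}).
\]
For $i=j=r+e$ we get $H(i)=2N$ and $H(i+j)=3N$. So the first alternative in
Theorem~\ref{thm:main}(a) fails, and the second holds with equality for
$\Lambda=\Gamma$. Moreover, $\Gamma_i$ is the whole lattice and equality holds in
Corollary~\ref{cor:olson}.
\end{ex}

\section{Application 2: Gaps in the $h^*$-vector}\label{sec:app2}

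Higashitani \cite{Hig18} proved that if a lattice \emph{simplex} satisfies
$h^*_{k+1}=\dots=h^*_{2k}=0$, then $(h^*_0,\dots,h^*_k)$ is again an $h^*$-vector. He
asked whether this holds for all lattice polytopes, and whether the condition
$h^*_{2k}=0$ can be omitted \cite[Questions~5.1 and~5.2]{Hig18}. The answer to both
questions is yes.

\begin{thm}\label{thm:gap}
Let $P$ be a lattice polytope with $h^*_{k+1}=\dots=h^*_{2k-1}=0$ for some $k\ge2$.
Then $\sum_{l\le k}h^*_lt^l$ is the $h^*$-polynomial of a lattice polytope. Unless
$h^*_1=\dots=h^*_{k-1}=0$, it is the $h^*$-polynomial of $P_{\Gamma_k}$.
\end{thm}

\begin{proof}
The polynomial $1+bt^k$ belongs to the convex hull of the unit vectors in the lattice
$\Z^{2k}+\Z\cdot\frac1{b+1}(1,-1,\dots,1,-1)$. So we may assume $H(k-1)\ge2$. Put
$\Lambda\coloneqq\Gamma_{k-1}$ and $m\coloneqq\Vol(P_\Lambda)$. Then $m\ge2$ by
\eqref{eq:kappa}.

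Let $T\coloneqq\{v\in G:H_v(k)>0\}$. Since $h^*_{k+1}=0$, Corollary~\ref{cor:coset}
gives $H_v(k)=N$ for all $v\in T$. It therefore suffices to show that $T$ is closed
under addition, for then $T=\Gamma_k/\Gamma$.

By assumption, $T$ contains every coset that meets $C$ in height at most $2k-1$. So
$T$ is stable under adding lattice points of $C$ of height at most $k-1$, and hence
under the finite group $\Lambda/\Gamma$.

Let $u,v\in T$, and let $X$ and $Y$ be the sets of points of $C$ of height $k$ in
$u+\Lambda$ and in $v+\Lambda$. A coset $w\in G$ contains
$\sum_{l\le k}h^*_{w,l}\binom{k-l+d}{d}\ge H_w(k)$ points of $C$ of height $k$.
Thus $|X|,|Y|\ge m$. As $\Z^{d+1}$ is torsion-free, $|X+Y|\ge2m-1>m$.

Suppose $u+v\notin T$. Then no coset $w\in G$ contained in $u+v+\Lambda$ meets $C$ in
height less than $2k$, so each of them contains exactly $h^*_{w,2k}\le N$ points of
$C$ of height $2k$. This gives $|X+Y|\le m$, a contradiction.
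\end{proof}

\begin{rem}
For $k\ge3$, none of the remaining vanishing conditions can be dropped
\cite[Proposition~4.3]{Hig18}. For $k=2$, Theorem~\ref{thm:gap} and Treutlein's
theorem \cite{Tre10} recover the result of Balletti and Higashitani \cite{BH18} that
$h^*_3=0$ implies Scott's inequality. Of Corollary~\ref{cor:coset}, the proof uses
only the nonvanishing, which is already in \cite{HKN16}.
\end{rem}

\section{Ehrhart theory and field extensions}\label{sec:field}

As in \cite{Sta91,HKN17}, we cut the Ehrhart ring by generic linear forms. The
resulting points need not be in uniform position when $P$ is not spanning. We
therefore determine the subfields of their field of definition and apply the
linear version of Kneser's theorem. That theorem has been used in a similar way to
bound scrollar invariants of curves \cite{Vem22,VV24}.

\subsection{The field of a generic system}

Translate $P$ so that $0\in A\coloneqq P\cap\Z^d$. Then $(1,0)\in\Gamma$, and we
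identify $G$ with $\Z^d/\Z A$. Let $y_{r,a}$, for $1\le r\le d$ and $a\in A$, be
indeterminates, and set
\[
 K\coloneqq\CC(y),\qquad \varphi_r\coloneqq\sum_{a\in A}y_{r,a}x^a,\qquad
 L\coloneqq K[x_1^{\pm1},\dots,x_d^{\pm1}]/(\varphi_1,\dots,\varphi_d).
\]
The $\varphi_r$ have degree $0$ in the grading by $G$, so $L=\bigoplus_{v\in G}L_v$.
Let $V_k\subseteq L$ be the $K$-span of the monomials $x^w$ with $w\in kP\cap\Z^d$.
Then $V_k=\bigoplus_vV_{v,k}$ with $V_{v,k}\coloneqq V_k\cap L_v$, and
\begin{equation}\label{eq:mult}
 V_{u,i}V_{v,j}\subseteq V_{u+v,i+j}.
\end{equation}
Here the product of two subspaces is the span of all products. Dimensions are taken
over $K$.

\begin{prop}\label{prop:field}
The ring $L$ is a field, $\dim V_{v,k}=H_v(k)$, and $\dim L_v=N$.
\end{prop}

\begin{proof}
The ring $R\coloneqq K[C\cap\Z^{d+1}]$ is Cohen--Macaulay of dimension $d+1$
\cite{Hoc72}. Let $z\in R_1$ be the monomial with exponent $(1,0)$, and put
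$\theta_r\coloneqq z\varphi_r\in R_1$. The linear system $R_1$ on the toric variety
$\Proj R$ has no base points, and the complement of the dense torus has dimension
$d-1$. So all common zeros of the $d$ generic forms $\theta_r$ lie in the torus,
where $z$ does not vanish. Hence $\theta_1,\dots,\theta_d,z$ is a homogeneous system
of parameters, and thus a regular sequence.

Put $S\coloneqq R/(\theta_1,\dots,\theta_d)$. Since $\Proj S$ lies in the torus, the
degree zero part of $S[z^{-1}]$ is $L$. Since $z$ is a nonzerodivisor on $S$,
division by $z^k$ maps $S_k$ isomorphically onto $V_k$, respecting the grading by
$G$. In particular $L=\bigcup_kV_k$. The $\theta_r$ form a regular sequence on the
direct summand of $R$ of degree $v\in G$. The corresponding summand of $S$ therefore
has Hilbert series $\sum_kh^*_{v,k}t^k/(1-t)$. This gives both dimension formulas.

Finally, $L$ is a nonzero localization of
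$\CC[y][x^{\pm1}]/(\varphi_1,\dots,\varphi_d)$. This ring is a domain, as one sees by
solving $\varphi_r=0$ for $y_{r,0}$. So $L$ is a domain of finite dimension over $K$,
hence a field.
\end{proof}

\subsection{Intermediate fields}

For $\Gamma\subseteq\Lambda\subseteq\Z^{d+1}$, the space
$L_\Lambda\coloneqq\bigoplus_{v\in\Lambda/\Gamma}L_v$ is a subfield of dimension
$\Vol(P_\Lambda)$. The next proof adapts the double transitivity argument of Harris
\cite{Har80}. The Galois groups of such systems are studied in \cite{Est19,EL18}.

\begin{prop}\label{prop:sub}
Every field $E$ with $K\subsetneq E\subseteq L$ is of the form $L_\Lambda$.
\end{prop}

\begin{proof}
The $K$-embeddings $L\to\overline K$ correspond to the solutions
$p\in(\overline K^*)^d$ of $\varphi_1=\dots=\varphi_d=0$. Call two solutions $p,q$
\emph{equivalent} if the embeddings agree on $L_0$, that is, if $p^a=q^a$ for all
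$a\in A$.

We claim that $\mathrm{Gal}(\overline K/K)$ acts transitively on the ordered pairs of
inequivalent solutions, if there are any. Consider the irreducible variety
\[
 U\coloneqq\{(p,q)\in(\CC^*)^d\times(\CC^*)^d: p^a\ne q^a\text{ for some }a\in A\}.
\]
For $(p,q)\in U$, the vectors $(p^a)_{a\in A}$ and $(q^a)_{a\in A}$ are distinct and
have the entry $1$ at $a=0$, so they are linearly independent. Hence the triples
$(y,p,q)$ with $(p,q)\in U$ and $\varphi_r(p)=\varphi_r(q)=0$ for all $r$ form a
vector bundle over $U$, which is irreducible. The generic fibre of its projection to
the $y$-space is thus empty or irreducible over $K$. The $\overline K$-points of this
fibre are the finitely many pairs of inequivalent solutions, and the claim follows.

Suppose $L_0\not\subseteq E$. Then some two embeddings agree on $E$ but not on $L_0$.
By the claim, any two inequivalent embeddings agree on $E$. As there are at least two
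equivalence classes, all embeddings agree on $E$. So $E=K$, a contradiction.

Hence $L_0\subseteq E$. Let $\chi\in\mathrm{Hom}(G,\CC^*)$ act on $L_v$ by the scalar
$\chi(v)$. This is a faithful action on $L$ by field automorphisms, with fixed field
$L_0$. By Galois theory, $E$ is the fixed field of a subgroup, and these fixed fields
are the $L_\Lambda$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{thm}[Hou, Leung and Xiang \cite{HLX02}]\label{thm:hlx}
Let $L/K$ be a finite separable field extension, and let $X,Y\subseteq L$ be nonzero
$K$-subspaces. Then the field $E\coloneqq\{\xi\in L:\xi XY\subseteq XY\}$ satisfies
$\dim XY\ge\dim X+\dim Y-\dim E$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take $X=V_i$ and $Y=V_j$, so that $XY\subseteq V_{i+j}$. If $E=K$, then
Theorem~\ref{thm:hlx} and Proposition~\ref{prop:field} give the first alternative.
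Otherwise $E=L_\Lambda$ by Proposition~\ref{prop:sub}. Since $1\in XY$, we have
$L_\Lambda\subseteq V_{i+j}$. Thus $H_v(i+j)=N$ for all $v\in\Lambda/\Gamma$, which
means that $\deg(P_\Lambda)\le i+j$. The space $EV_k$ is the direct sum of
$\kappa_\Lambda(k)$ spaces of the form $Ex^w$. As $(EV_i)(EV_j)=XY$, the required
inequality is Theorem~\ref{thm:hlx} applied to $EV_i$ and $EV_j$.

(b) Take $X=V_{u,i}$ and $Y=V_{v,j}$. By \eqref{eq:mult},
$H_{u+v}(i+j)\ge\dim XY$. If $E=K$, then $\dim XY\ge H_u(i)+H_v(j)-1$. Otherwise
$XY$ is a nonzero vector space over $L_0$, so $\dim XY\ge N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bal}}\label{sec:bal}

\subsection{Overview}

Part (a) is proved in Section~\ref{sec:corank} by realizing generators of the cone
defined by \eqref{eq:std}. For part (b) we exhibit a ray of this cone that is not
realized. For $s\ge7$ define
\[
 (e_1,\dots,e_M)\coloneqq
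 \begin{cases}
  (2,3,5,5)&\text{if }s=7,\text{ so }M=4,\\
  (2,3,\dots,s-3,s-1)&\text{if }s\ge8,\text{ so }M=s-3,
 \end{cases}
\]
and $\Phi(k)\coloneqq|\{l:e_l\le k\}|$. Put $F(k)\coloneqq\sum_{l=1}^k(h^*_l-h^*_0)$,
so that $\Delta(i,j)=F(i+j)-F(i)-F(j)$.

\begin{lem}\label{lem:ray}
A function $\Psi\colon\{1,\dots,s\}\to\R$ satisfies
\[
 \Psi(1)=0,\qquad\Psi(s)=\Psi(s-1),\qquad
 \Psi(i+j)=\Psi(i)+\Psi(j)\quad\text{for }(i,j)\in\Ec_s
\]
if and only if $\Psi=\Psi(2)\,\Phi$.
\end{lem}

\begin{proof}
For $s=7$ the equations say that $\Psi=\Psi(2)\cdot(0,1,2,2,4,4,4)$. Let $s\ge8$. The
pair $(1,s-3)$ gives $\Psi(s-2)=\Psi(s-3)$. For $1\le i\le s-4$, the pairs
$(i+1,s-2-i)$ and $(i,s-2-i)$ give $\Psi(i+1)-\Psi(i)=\Psi(s-1)-\Psi(s-2)$. Hence
$\Psi=\Psi(2)\Phi$. The converse is immediate.
\end{proof}

The following two propositions are proved in Sections~\ref{sec:vol}
and~\ref{sec:excl}.

\begin{prop}\label{prop:vol}
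A lattice polytope of degree $s\ge1$ satisfies $\Vol(P)\le C_sh^*_s$, where
\[
 C_s\coloneqq q!\,(8q)^q\,15^{q2^{2q+1}},\qquad q\coloneqq(s^2+19s-4)/2 .
\]
\end{prop}

\begin{prop}\label{prop:excl}
If a spanning lattice polytope of degree $s\ge7$ has $\sigma_s=0$, then
$h^*_0=\dots=h^*_s=1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:bal}(b)]
Put $\varepsilon_s\coloneqq1/(2C_s)$. By \eqref{eq:std}, each summand of $\sigma_s$
is a nonnegative integer. If $\sigma_s=0$, then $h^*_2=h^*_1$ by
Proposition~\ref{prop:excl}. Otherwise $h^*_s\le1+\sigma_s\le2\sigma_s$, and
Proposition~\ref{prop:vol} gives $h^*_2-h^*_1\le\Vol(P)\le2C_s\sigma_s$.

The function $\Phi$ is superadditive on $\{1,\dots,s-1\}$. For $s=7$ this is checked
directly, and for $s\ge8$ we have $\Phi(k)=\lfloor k(s-4)/(s-3)\rfloor$ there. So the
vector with $h^*_0=1$ and $F=\Phi$ satisfies \eqref{eq:std}. It has $\sigma_s=0$ and
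$h^*_2-h^*_1=1$, and hence violates the new inequality.
\end{proof}

\subsection{A linear volume bound}\label{sec:vol}

The bound in \cite[Theorem~4.1]{HNP09} is polynomial in $h^*_s$. We modify the last
step of its proof to make it linear. We write $\vol$ for Euclidean volume.

\begin{proof}[Proof of Proposition~\ref{prop:vol}]
By \cite[Theorem~1.2]{HNP09}, $P$ is a Cayley sum of lattice polytopes
$P_0,\dots,P_r\subseteq\R^n$ with $d=n+r$ and $n\le q$. Here $n\ge1$ because $s\ge1$.
Thus $P$ projects onto a unimodular $r$-simplex, and the fibre over the point with
barycentric coordinates $\mu$ is $\sum_i\mu_iP_i$. By Minkowski's theorem on mixed
volumes, $\vol(\sum_i\mu_iP_i)=\sum_{|\gamma|=n}b_\gamma\mu^\gamma$ for all
$\mu\ge0$, with $b_\gamma\ge0$. Integration over the simplex gives
\[
 \Vol(P)=\sum_\gamma b_\gamma\,\gamma_0!\cdots\gamma_r!\le n!\sum_\gamma b_\gamma .
\]
Choose an interior lattice point of $(d+1-s)P$. The fibre containing it is
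$Q=\sum_i\lambda_iP_i$ with integers $\lambda_i\ge1$, so
$\sum_\gamma b_\gamma\le\vol(Q)$. The $n$-dimensional lattice polytope $Q$ has $k$
interior lattice points with $1\le k\le h^*_s$. Pikhurko \cite{Pik01} proved that any
such polytope satisfies $\vol(Q)\le(8n)^n15^{n2^{2n+1}}k$.
\end{proof}

\subsection{Corank one and small degrees}\label{sec:corank}

Let $c\in\Z^n$ be a primitive vector with coordinate sum $0$. The coordinate sum
defines a height on the lattice $\Z^n/\Z c$. The images of the unit vectors have
height $1$, and their convex hull $P_c$ is a spanning polytope of dimension $n-2$. A
spanning polytope with $h^*_1=1$ has exactly $d+2$ lattice points, so it is of this
form. As in \cite[Section~5.4]{HKN16}, we consider a sum of fractional parts:
\[
 f\colon\R/\Z\to\Z_{\ge0},\qquad f(\tau)\coloneqq\sum_{p=1}^n\{c_p\tau\}.
\]
This step function is subadditive, and $f(0)=0$. Let $r_+(\tau)$ and $r_-(\tau)$ be
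the numbers of positive and of negative entries $c_p$ with $c_p\tau\in\Z$. We call
$\tau$ \emph{generic} if both numbers vanish. The one-sided limits of $f$ are
\begin{equation}\label{eq:jump}
 f(\tau-)=f(\tau)+r_+(\tau),\qquad f(\tau+)=f(\tau)+r_-(\tau),
\end{equation}
and we have
\begin{equation}\label{eq:sym}
 f(\tau)+f(-\tau)=|\{p:c_p\tau\notin\Z\}|.
\end{equation}
Formulas like the following are familiar from the Hodge theory of hypergeometric
equations; compare \cite{CG11}.

\begin{lem}\label{lem:formula}
We have
$\displaystyle h^*_{P_c}(t)=\sum_{\tau\in\R/\Z}t^{f(\tau)}\,\frac{1-t^{r_+(\tau)}}{1-t}$.
\end{lem}

\begin{proof}
The class of $w\in\Z^n$ lies in the cone over $P_c$ if and only if $w+\tau c\ge0$ for
some $\tau\in\R$. Represent it by $y=w+\tau c$ with $\tau$ minimal. This is a
height-preserving bijection onto the set of all $y\in\R^n_{\ge0}$ such that
$y\equiv\tau c\pmod{\Z^n}$ for some $\tau$, and $y_p=0$ for some $p$ with $c_p>0$.
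As $c$ is primitive, $y$ determines $\tau$ modulo $1$. The vectors $y$ belonging to a
given $\tau$ have generating series $t^{f(\tau)}(1-t^{r_+(\tau)})/(1-t)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}(a)]
A balanced inequality is a homogeneous linear inequality in the coefficients
$g_k\coloneqq h^*_k-h^*_0$ of $g(t)=\sum_{k=1}^sg_kt^k$. By Farkas' lemma, it
suffices to show that the cone defined by \eqref{eq:std} is generated by polynomials
$g$ of spanning polytopes of degree $s$.

Let $g$ lie in this cone. After subtracting nonnegative multiples of
$t+\dots+t^{s-1}$ and of $t^s$, we may assume $g_1=g_s=0$. The remaining conditions
are $g_k\ge0$, together with $g_3+g_4\ge g_2$ if $s\ge5$, and $g_4+g_5\ge g_2$ if
$s=6$. If $s\ge5$, subtract $\min\{g_2,g_4\}(t^2+t^4)$. Then clear $g_2$ by
subtracting a multiple of $t^2+t^3$ if $s=5$, or of $t^2+t^3+t^5$ if $s=6$. In all
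cases, what remains is a nonnegative combination of the $t^k$ with $k\ge s/2$.

By Lemma~\ref{lem:formula}, these generators are realized by the following polytopes
$P_c$, where $[a]^m$ stands for $m$ entries equal to $a$. In each case $\tau=0$
contributes $1+t+\dots+t^s$, and the other values of $\tau$ contribute $g$.
\[
\begin{array}{lll}
 \text{range}&c&g(t)\\ \hline
 s/2\le k\le s&(2,[1]^s,[-1]^{2k-s},2k-2s-2)&t^k\\
 s\ge2&(s,[1]^s,-2s)&t+\dots+t^{s-1}\\
 s=5,6&(3,[1]^s,-s-3)&t^2+t^4\\
 s=5&(2,2,[1]^4,-8)&t^2+t^3\\
 s=6&(4,[1]^6,-10)&t^2+t^3+t^5
\end{array}
\]
The last four rows are simplices of the kind used in \cite{Pay08,Stp}.
\end{proof}

\subsection{Sublevel sets}

Let $P_c$ have degree $s$, and put $S_k\coloneqq\{\tau\in\R/\Z:f(\tau)\le k\}$. By
\eqref{eq:jump}, this is a finite union of closed arcs and points. By
Lemma~\ref{lem:formula}, $h^*_k$ counts the points $\tau$ with
$f(\tau)\le k<f(\tau-)$, which are the left endpoints of the components of $S_k$.
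Hence $f\le s+1$, and \emph{$S_k$ has exactly $h^*_k$ components for $k\le s$}.

From now on assume $h^*_s=1$. Then $S_s$ lifts to an interval $[-\beta,\alpha]$ with
$\alpha,\beta\ge0$ and $\alpha+\beta<1$, and $f=s+1$ on $(\alpha,1-\beta)$. For
$k\le s$ we regard $S_k$ as a subset of $[-\beta,\alpha]$ and denote its convex hull
by $[-\beta_k,\alpha_k]$.

\begin{defn}
An index $k\in\{1,\dots,s\}$ is \emph{tame} if $f\le k+1$ on $[-\beta_k,\alpha_k]$.
For each $p$ we put $F_p(k)\coloneqq\lfloor c_p\alpha_k\rfloor$ if $c_p\ge0$, and
$F_p(k)\coloneqq\lfloor-c_p\beta_k\rfloor$ if $c_p<0$.
\end{defn}

If $h^*_k=1$ or $h^*_{k+1}=1$, then $S_k$ or $S_{k+1}$ is an interval, so $k$ is
tame.

\begin{lem}\label{lem:split}\leavevmode
\begin{enumerate}
\item[(i)] We have $F(k)\le\sum_pF_p(k)$, with equality if and only if $k$ is tame.
\item[(ii)] If $i+j\le s$ and $f\le s-j$ on $[-\beta_i,\alpha_i]$, then
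 $F_p(i+j)\ge F_p(i)+F_p(j)$ for all $p$. In particular, this holds if $i$ is tame
 and $i+j<s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The number $F(k)$ counts the components of $S_0,\dots,S_k$ that do not contain
$0$. Those to the right of $0$ correspond, through their left endpoints, to the pairs
$(\tau,l)$ with
\[
 \tau\in(0,\alpha_k],\qquad f(\tau)\le l<f(\tau-),\qquad l\le k .
\]
Without the last condition, the number of such pairs is
$\sum_{\tau\in(0,\alpha_k]}r_+(\tau)=\sum_{c_p>0}F_p(k)$. The last condition is
redundant if and only if $f\le k+1$ on $[0,\alpha_k]$. The components to the left of
$0$ are counted in the same way, using right endpoints and negative entries.

(ii) By subadditivity, $f\le s$ on $[\alpha_j,\alpha_j+\alpha_i]$. So this interval
does not meet $(\alpha,1-\beta)$, and $\alpha_i+\alpha_j\le\alpha$. As
$f(\alpha_i+\alpha_j)\le i+j$, we obtain $\alpha_{i+j}\ge\alpha_i+\alpha_j$. Likewise
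$\beta_{i+j}\ge\beta_i+\beta_j$.
\end{proof}

\subsection{The excluded ray}\label{sec:excl}

\begin{proof}[Proof of Proposition~\ref{prop:excl}]
All summands of $\sigma_s$ vanish. So $h^*_1=h^*_s=1$, the polytope is of the form
$P_c$, and $F=F(2)\Phi$ by Lemma~\ref{lem:ray}. We assume $F(2)>0$ and derive a
contradiction.

\smallskip
\emph{Step 1: every $k$ is tame, and $F_p=n_p\Phi$ with integers $n_p\ge0$.}
Let $(i,j)\in\Ec_s$. Then $i+j$ is tame, because $h^*_4=h^*_6=1$ if $s=7$, and
$h^*_{s-2}=h^*_s=1$ if $s\ge8$. Suppose that Lemma~\ref{lem:split}(ii) applies to
$(i,j)$ or to $(j,i)$. Then
\[
 F(i+j)=\sum_pF_p(i+j)\ge\sum_pF_p(i)+\sum_pF_p(j)\ge F(i)+F(j)=F(i+j).
\]
Hence $i$ and $j$ are tame, and $F_p(i+j)=F_p(i)+F_p(j)$ for all $p$.

This argument applies to every pair in $\Ec_s$. For $s=7$, the indices $1$ and $3$
are tame, and for the pair $(2,2)$ we use that $[-\beta_2,\alpha_2]$ lies in the
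interval $S_4$. For $s\ge8$, start from the tame index $1$ and proceed along the
sequence $1,s-3,2,s-4,3,\dots,s-3,1$. Up to order, its consecutive terms are exactly
the pairs in $\Ec_s$.

So all indices are tame. By Lemma~\ref{lem:split}(i), and since each $F_p$ is
nonnegative and nondecreasing, we get $F_p(1)=0$ and $F_p(s)=F_p(s-1)$. Now
Lemma~\ref{lem:ray} gives $F_p=n_p\Phi$ with $n_p\coloneqq F_p(2)$. Note that
$\sum_pn_p=F(2)>0$.

\smallskip
\emph{Step 2: only one side of $0$ contributes.}
Replacing $c$ by $-c$ if necessary, assume $\beta\le\alpha$. Then $\alpha>0$. By
\eqref{eq:sym}, $f(\tau)+f(-\tau)$ has the same value $D$ for all generic $\tau$. Let
$\tau_0$ be generic and slightly larger than $\beta$. Then $f(-\tau_0)=s+1$, so
$\mu\coloneqq f(\tau_0)=D-s-1\ge1$ is the least value of $f$ at a generic point. As
$\alpha>0$, we have $\mu\le s$, and therefore $\tau_0\le\alpha$.

Since $\mu$ is tame, $f\le\mu+1$ on $[0,\tau_0]$. At the generic points of
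$[-\beta,0]$ we thus have $f\ge D-\mu-1=s$, so $f=s$. Since $2$ is tame and $s>3$,
this forces $\beta_2=0$. Hence $n_p=0$ for every negative entry $c_p$.

For these entries $F_p(s)=0$, which means that $r_-=0$ on $[-\beta,0)$. By
\eqref{eq:jump}, $f$ is right-continuous there. Thus
\begin{equation}\label{eq:top}
 f=s+1\text{ on }(\alpha,1-\beta),\qquad f=s\text{ on }[1-\beta,1).
\end{equation}
In particular, $r_+$ vanishes on $(\alpha,1)$, except that $r_+(1-\beta)=1$ if
$\beta>0$.

\smallskip
\emph{Step 3: the values of $f$ on a cyclic group.}
Choose $p$ with $m\coloneqq n_p\ge1$, and put $a\coloneqq c_p>0$. We have
$\lfloor a\alpha\rfloor=mM$, and by Step~2 at most one multiple of $1/a$ lies in
$(\alpha,1)$. Hence
\[
 a=mM+\delta\quad\text{with }\delta\in\{1,2\},\qquad
 \text{and } f(-1/a)=s\text{ if }\delta=2 .
\]
Let $1\le j\le mM$ and $1\le k\le s$. If $f(j/a)\le k$, then $j/a\le\alpha_k$.
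Conversely, if $j/a\le\alpha_k$, then $f(j/a)<f((j/a)-)\le k+1$ by tameness. So
$f(j/a)\le k$ is equivalent to $j\le F_p(k)=m\Phi(k)$. This shows that
\begin{equation}\label{eq:values}
 f(j/a)=e_{\lceil j/m\rceil}\qquad\text{for }1\le j\le mM .
\end{equation}
Put $\nu(j)\coloneqq f(j/a)+f((a-j)/a)$. By \eqref{eq:sym},
\begin{equation}\label{eq:nu}
 \nu(j)\le\nu(1),\qquad\text{with equality if }\gcd(j,a)=1 .
\end{equation}

\smallskip
\emph{Step 4: the case $s=7$.}
If $a=4m+1$, then $\nu(1)=2+5$ and $\nu(2m)=3+5$. If $a=4m+2$, then $\nu(1)=2+7$ and
$\nu(2m+1)=5+5$. Both contradict \eqref{eq:nu}.

\smallskip
\emph{Step 5: the case $s\ge8$.}
Here $M=s-3\ge5$ and $\nu(1)=M+3+\delta$. If $m+\delta\le j\le a-m-\delta$, then $j$
and $a-j$ are at most $m(M-1)$, and \eqref{eq:values} gives
\[
 \nu(j)=\Bigl\lceil\frac jm\Bigr\rceil+\Bigl\lceil\frac{a-j}m\Bigr\rceil+2
 \le\Bigl\lfloor\frac{a+2m-2}{m}\Bigr\rfloor+2=M+2+\delta<\nu(1).
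\]
By \eqref{eq:nu}, every $j\le a/2$ coprime to $a$ therefore satisfies
$j\le m+\delta-1$.

If $a$ is odd, take $j=(a-1)/2$, and if $4\mid a$, take $j=a/2-1$. In both cases we
get $(M-2)m\le\delta$, which is impossible. If $a\equiv2\pmod4$, take $j=a/2-2$. Then
$(M-2)m\le\delta+2$, so $m=1$ and $(M,\delta)\in\{(5,1),(5,2),(6,2)\}$. Only the first
pair gives $a\equiv2\pmod4$.

We are left with $s=8$, where every entry with $n_p\ge1$ equals $6$ and
$\alpha\ge5/6$. The other positive entries satisfy $\lfloor c_p\alpha\rfloor=0$, so
they equal $1$. Thus $r_+$ vanishes on $(\alpha,1)$, and $\beta=0$ by Step~2. By
\eqref{eq:top}, the number of positive entries is $r_+(0)=f(0-)=9$. Since $f(1/6)=2$
and $2$ is tame, $r_+(1/6)\le1$. So exactly one entry equals $6$, and eight entries
equal $1$. But then $f(4/6)\ge8\cdot\frac46>5=e_4$, contradicting \eqref{eq:values}.
\end{proof}

\end{document}
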